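\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,slashed,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*),leftmargin=*,itemsep=2pt,topsep=5pt}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\slashed{D}}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\He}{H^1_{\mathrm{even}}}

\begin{document}
\pagestyle{plain}

\title{On least-energy solutions of the super-Liouville equation with even coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Han and Zhou: the super-Liouville equation on the
two-sphere with positive even coefficients has a least-energy solution, and the spinor
component of this solution is nonzero if $\lambda_1(h_2,h_1)<1$. We apply the direct method to
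the scalar component alone, under inequality constraints on two numbers, the weighted area
and the largest eigenvalue of a compact operator. The spinor is then recovered as an eigenvector.
The proof requires no sign condition on $h_1$.
\end{abstract}

{\bf Keywords:} Super-Liouville equation; Dirac operator; least-energy solutions;
Moser--Trudinger inequality; Birman--Schwinger operator

\section{Introduction}

The Liouville equation
\begin{equation}\label{Liouville}
-\Delta u=h_1e^{2u}-1\quad\text{on }\Sp
\end{equation}
says that the metric $e^{2u}g_0$, conformal to the round metric $g_0$, has Gaussian curvature
$h_1$. Kazdan and Warner \cite{KW} found obstructions to its solvability. Moser \cite{Moser73}
solved it when $h_1$ is positive somewhere and even, meaning that $h_1(-x)=h_1(x)$. His
solution $u^*$ minimizes $\int_{\Sp}(|\nabla u|^2+2u)\dv$ on
\[
\mathcal A_0=\Big\{u\in\He:\ \int_{\Sp}h_1e^{2u}\dv=4\pi\Big\},
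\]
where $\He$ is the space of even functions in $H^1(\Sp)$.

Jost, Wang and Zhou \cite{JWZ} began the analysis of super-Liouville equations, in which $u$ is
coupled to a spinor $\psi$. For constant coefficients, Jevnikar, Malchiodi and Wu constructed
\emph{nontrivial} solutions, that is, solutions with $\psi\not\equiv0$, by min-max methods in
higher genus \cite{JMW1} and by bifurcation on the sphere \cite{JMW2}. Han and Zhou \cite{HZ}
studied the system with variable coefficients
\begin{equation}\label{SL}
\begin{cases}
-\Delta u=h_1e^{2u}-1+h_2e^u|\psi|^2, &\text{on }\Sp,\\
\D\psi=h_2e^u\psi, &\text{on }\Sp,
\end{cases}
\end{equation}
whose weak solutions are the critical points of
\[
E(u,\psi)=\int_{\Sp}\Big[|\nabla u|^2+2u-h_1e^{2u}
+2\big(\langle\D\psi,\psi\rangle-h_2e^u|\psi|^2\big)\Big]\dv+4\pi .
\]

For even $h_1$ and $h_2$ we work, as in \cite[Section 7]{HZ}, in the space
$X=\He\times H^{1/2}(\mathcal S\Sp)$. No symmetry is imposed on the spinor. A
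\emph{least-energy solution} is a solution of \eqref{SL} in $X$ whose energy is smallest among
all weak solutions in $X$. Han and Zhou look for it by minimizing $E$ on the set $\mathcal A$ of
pairs $(u,\psi)\in X$ such that
\begin{equation}\label{A}
\int_{\Sp}\big(h_1e^{2u}+h_2e^u|\psi|^2\big)\dv=4\pi,\qquad
\int_{\Sp}\langle\D\psi-h_2e^u\psi,\varphi\rangle\dv=0,
\end{equation}
where the second identity is required for $\varphi=\psi$ and for every eigenspinor $\varphi$ of
$\D$ with negative eigenvalue. Their criterion for nontriviality involves the number
$\lambda_1(h_2,h_1)$, the least positive eigenvalue of
\[
\D\varphi=\lambda h_2e^{u^*}\varphi .
\]
(In \cite{HZ} this eigenvalue is written as a Rayleigh quotient. If the minimizer $u^*$ is not
unique, any choice is allowed below.) We prove the following.

\begin{theorem}\label{main}
Let $h_1,h_2$ be smooth even functions on $\Sp$ with $h_2>0$.
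\begin{enumerate}
\item Equation \eqref{SL} has a least-energy solution $(u,\psi)\in X$ which is smooth and
minimizes $E$ on $\mathcal A$.
\item If $h_1$ is positive somewhere and $\lambda_1(h_2,h_1)<1$, then every least-energy
solution is nontrivial.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $h_1>0$ is \cite[Theorem 1.14]{HZ}. If $h_1\le0$, integrating the first equation of
\eqref{SL} shows that every solution is nontrivial.
\end{remark}

The only earlier proof that we know is the one in \cite{HZ}. It builds on the Nehari-type
constraint of \cite{JMW1}, which involves infinitely many equations. It has to treat the
manifold structure of $\mathcal A$, the vanishing of the Lagrange multipliers, $H^{1/2}$ bounds
for the positive and negative parts of the spinor, and the passage to the limit in \eqref{A},
and it concludes with Ekeland's principle.

None of these steps is needed here. The energy of a solution $(u,\psi)$ equals $E(u,0)$, so it
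does not involve the spinor. About the spinor we retain a single fact: if it is nonzero, then
the first positive eigenvalue of $\D$ with weight $h_2e^u$ is at most $1$. This eigenvalue is
weakly continuous in $u$, so $E(u,0)$ can be minimized directly under the resulting inequality.
At a minimizer, either Moser's constraint holds and $\psi=0$, or the eigenvalue equals $1$ and
an eigenspinor supplies the term $h_2e^u|\psi|^2$. Apart from standard linear theory, we use
only Moser's inequalities, as \cite{HZ} does. No result of \cite{HZ} is assumed.

Several ingredients are known. The operator $K_u$ below is of Birman--Schwinger type
\cite[Section XIII.3]{RS}, and the formula for its largest eigenvalue is a weighted form of the
dual characterization of the first Dirac eigenvalue used by Ammann \cite{Ammann}. Weighted Dirac
eigenvalues appear in \cite{JMW2} and, for the Dirac--Einstein system, in
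\cite[Section 5]{MM}. Qiu and Wu \cite{QW} proved continuity of the whole weighted spectrum for
uniformly positive weights in $W^{1,p}$, $p>2$; we need only one eigenvalue, but for unbounded
weights. The bound on the first eigenvalue of a nontrivial solution is used for constant
coefficients in \cite[Section 8]{HZ}, and the comparison that proves part ii) is the one in
\cite[Section 7]{HZ}. What we add is the reduction to the scalar problem \eqref{B} and the
recovery of the system from it.

Section 2 collects the standard facts that we use. Section 3 introduces the scalar problem and
solves it, and Section 4 deduces Theorem \ref{main}. Appendix A, which is not part of the proof,
shows that the theorem would be false if solutions with non-even $u$ were admitted as
competitors in the definition of least energy.

\section{Geometric and analytic settings}

\subsection{Spinors on the sphere}

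We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product on spinors, and
$(\cdot,\cdot)$ for its integral and for the induced duality pairings. Let
$\gamma:\mathbb R^3\to\operatorname{End}(\mathbb C^2)$ be Clifford multiplication in
$\mathbb R^3$. By the spinorial Gauss formula \cite{Bar,Ginoux}, the spinor bundle
$\mathcal S\Sp$ is $\Sp\times\mathbb C^2$, a vector $Y\in T_x\Sp$ acts by $\gamma(x)\gamma(Y)$,
and the spin connection is $\nabla_Y=\partial_Y+\frac12\gamma(Y)\gamma(x)$. Thus, for any
orthonormal basis $e_1,e_2$ of $T_x\Sp$,
\[
\D\psi=\psi+\sum_{\alpha=1}^2\gamma(x)\gamma(e_\alpha)\,\partial_{e_\alpha}\psi .
\]
In particular, constant spinors satisfy $\D\varphi=\varphi$. The antipodal map changes the signs
of both $x$ and $e_\alpha$, so
\begin{equation}\label{parity}
\D R=R\D,\qquad\text{where }(R\psi)(x)=\psi(-x).
\end{equation}

The operator $\D$ is self-adjoint and elliptic, with spectrum $\{\pm1,\pm2,\dots\}$
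\cite{Ginoux}. Hence $\D^{-1}$ is compact and self-adjoint on $L^2$. By the Sobolev embedding
$H^{1/2}\subset L^4$ and its dual, we also have the bounded maps
\begin{equation}\label{Sobolev}
L^{4/3}\hookrightarrow H^{-1/2}\xrightarrow{\ \D^{-1}\ }H^{1/2}\hookrightarrow L^4 .
\end{equation}

\subsection{Moser's inequalities}

There is a constant $C$ such that \cite{Moser71,Moser73}
\begin{align}
4\pi\log\int_{\Sp}e^{2u}\dv&\le\int_{\Sp}\big(|\nabla u|^2+2u\big)\dv+C
&&\text{for }u\in H^1(\Sp),\label{MT}\\
4\pi\log\int_{\Sp}e^{2u}\dv&\le\int_{\Sp}\big(\tfrac12|\nabla u|^2+2u\big)\dv+C
&&\text{for }u\in\He.\label{MTeven}
\end{align}
By \eqref{MT}, $e^u$ is bounded in each $L^p$, $p<\infty$, when $u$ is bounded in $H^1$.
Together with Rellich's theorem, this shows that
\begin{equation}\label{weak}
u_n\rightharpoonup u\ \text{ in }H^1\quad\Longrightarrow\quad
e^{u_n}\to e^u\ \text{ in }L^p\text{ for all }p<\infty .
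\end{equation}

\section{The first weighted eigenvalue and a scalar constraint}

\subsection{The first weighted eigenvalue}

For $u\in H^1(\Sp)$ define
\[
\rho_u=(h_2e^u)^{1/2},\qquad K_u=\rho_u\D^{-1}\rho_u,\qquad
\mu(u)=\sup_{\|f\|_{L^2}=1}(K_uf,f).
\]
Note that $\mu(u+t)=e^t\mu(u)$ for constants $t$.

\begin{lemma}\label{eigen}
\leavevmode
\begin{enumerate}
\item The function $\mu$ is weakly sequentially continuous on $H^1(\Sp)$, and
$0<\mu(u)\le C\|h_2e^u\|_{L^2}$ with a universal constant $C$.
\item The least positive eigenvalue of $\D\psi=\lambda h_2e^u\psi$, $\psi\in H^{1/2}$, is
$1/\mu(u)$. If $u$ is even, it has an eigenspinor $\psi$ such that $|\psi|$ is even.
\item If $\D\psi=h_2e^u\psi$ with $\psi\in H^{1/2}\setminus\{0\}$, then for every smooth
function $\eta$,
\[
\mu(u+\eta)\int_{\Sp}e^{-\eta}h_2e^u|\psi|^2\dv\ \ge\ \int_{\Sp}h_2e^u|\psi|^2\dv .
\]
\end{enumerate}
\end{lemma}

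\begin{proof}
i) By H\"older's inequality and \eqref{Sobolev}, real functions $\rho,\sigma\in L^4$ satisfy
\[
\|\rho\D^{-1}\sigma\|_{L^2\to L^2}\le C\|\rho\|_{L^4}\|\sigma\|_{L^4}.
\]
This gives the upper bound. It also shows that $\rho\D^{-1}\rho$ depends continuously, in operator
norm, on $\rho\in L^4$. So the continuity of $\mu$ follows from \eqref{weak}, applied to
$u_n/2$. For a constant spinor $\varphi\ne0$ and $f=\varphi/\rho_u\in L^2$ we have
$(K_uf,f)=\|\varphi\|_{L^2}^2$, so $\mu(u)>0$.

ii) The operator $\rho\D^{-1}\rho$ is compact and self-adjoint when $\rho$ is bounded, and hence,
by the continuity just proved, for all $\rho\in L^4$. Therefore $\mu(u)$ is the largest
eigenvalue of $K_u$. For $\lambda>0$, the mutually inverse substitutions $f=\rho_u\psi$ and
$\psi=\lambda\D^{-1}(\rho_uf)$ identify the $H^{1/2}$ solutions of $\D\psi=\lambda\rho_u^2\psi$
with the $L^2$ solutions of $K_uf=\lambda^{-1}f$. This proves the first claim. If $u$ is even,
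then $K_u$ commutes with the involution $R$ by \eqref{parity}. So we can choose the eigenvector
with $Rf=\pm f$, and then $|\psi|=|f|/\rho_u$ is even.

iii) Take $f=e^{-\eta/2}\rho_u\psi$. Then $\rho_{u+\eta}f=h_2e^u\psi=\D\psi$, so
$(K_{u+\eta}f,f)=(\psi,h_2e^u\psi)$. The claim is the inequality
$\mu(u+\eta)\|f\|_{L^2}^2\ge(K_{u+\eta}f,f)$.
\end{proof}

\subsection{A scalar constraint}

Put
\[
a(u)=\frac1{4\pi}\int_{\Sp}h_1e^{2u}\dv,\qquad
J(u)=E(u,0)=\int_{\Sp}\big(|\nabla u|^2+2u\big)\dv+4\pi\big(1-a(u)\big).
\]
Thus $\mathcal A_0=\{u\in\He:a(u)=1\}$. We consider the problem
\begin{equation}\label{B}
c_0=\inf_{\mathcal B}J,\qquad
\mathcal B=\mathcal A_0\cup\big\{u\in\He:\ a(u)\le1\le\mu(u)\big\}.
\end{equation}
The set $\mathcal B$ is nonempty: it contains the constant $t$ with
$\max\{a(t),\mu(t)^2\}=1$.

\begin{lemma}\label{minimum}
The functional $J$ attains its infimum on $\mathcal B$, and also on $\mathcal A_0$ if
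$\mathcal A_0\neq\emptyset$.
\end{lemma}

\begin{proof}
For $u\in\mathcal B$, Lemma \ref{eigen} i) gives
$1\le\max\{a(u),\mu(u)^2\}\le C\int_{\Sp}e^{2u}\dv$. Hence \eqref{MTeven} and $a(u)\le1$ yield
\[
J(u)\ \ge\ \int_{\Sp}\big(|\nabla u|^2+2u\big)\dv\ \ge\ \frac12\int_{\Sp}|\nabla u|^2\dv-C .
\]
An upper bound on $J(u)$ therefore bounds first $\|\nabla u\|_{L^2}$ and then
$|\int_{\Sp}u\dv|$. So minimizing sequences are bounded in $H^1$. Since $a$ and $\mu$ are weakly
sequentially continuous, weak limits stay in $\mathcal B$, respectively in $\mathcal A_0$, and
$J$ is weakly sequentially lower semicontinuous.
\end{proof}

\begin{lemma}\label{competitors}
If $(u,\psi)\in X$ is a weak solution of \eqref{SL}, or more generally if
$(u,\psi)\in\mathcal A$, then $u\in\mathcal B$ and $E(u,\psi)=J(u)$.
\end{lemma}

\begin{proof}
Testing the equations shows that weak solutions in $X$ lie in $\mathcal A$. By \eqref{A},
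$E(u,\psi)=J(u)$ and $a(u)\le1$, with $a(u)=1$ if $\psi\equiv0$. It remains to show that
$\mu(u)\ge1$ if $\psi\not\equiv0$. For a solution this is immediate from Lemma \ref{eigen} ii).

For a general pair in $\mathcal A$, put $f=\rho_u\psi$ and $\delta=\D^{-1}(\rho_uf)-\psi$.
By \eqref{A}, $\D\delta=h_2e^u\psi-\D\psi$ is orthogonal to all eigenspinors of $\D$ with
negative eigenvalue, and $(\D\psi,\psi)=\|f\|_{L^2}^2$. Hence
\[
0\le(\D\delta,\delta)=(K_uf,f)-2\|f\|_{L^2}^2+(\D\psi,\psi)=(K_uf,f)-\|f\|_{L^2}^2 .\qedhere
\]
\end{proof}

\section{Existence of least-energy solutions}

\noindent\textbf{Proof of Theorem \ref{main}.}
We first observe that, for $u\in\He$,
\begin{equation}\label{lower}
a(u)\le1<\mu(u)\quad\Longrightarrow\quad c_0<J(u).
\end{equation}
Indeed, with $t=\log\mu(u)>0$ we have $u-t\in\mathcal B$ and
\[
J(u-t)-J(u)=4\pi\big[a(u)(1-e^{-2t})-2t\big]\le4\pi\big(1-e^{-2t}-2t\big)<0 .
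\]

i) Let $u$ minimize $J$ on $\mathcal B$, as given by Lemma \ref{minimum}, and put
$m=4\pi(1-a(u))\ge0$. Then
\[
J'(u)\eta=2\int_{\Sp}\big(\nabla u\cdot\nabla\eta+\eta-h_1e^{2u}\eta\big)\dv,\qquad J'(u)1=2m .
\]
We now choose a spinor $\psi$ and, for each smooth even function $\eta$, a smooth function $t(s)$
with $t(0)=0$ such that $u_s=u+s\eta+t(s)$ lies in $\mathcal B$ for small $|s|$.

If $m=0$, take $\psi=0$ and $t(s)=-\frac12\log a(u+s\eta)$. Then $u_s\in\mathcal A_0$.

If $m>0$, then $\mu(u)\ge1$ because $u\in\mathcal B$, and so $\mu(u)=1$ by \eqref{lower}. By
Lemma \ref{eigen} ii) there is a spinor $\psi$, with $|\psi|$ even, such that
\[
\D\psi=h_2e^u\psi,\qquad\int_{\Sp}h_2e^u|\psi|^2\dv=m ,
\]
the second condition being a normalization. Take
\[
t(s)=\log\Big(\frac1m\int_{\Sp}e^{-s\eta}h_2e^u|\psi|^2\dv\Big).
\]
Then $\mu(u_s)=e^{t(s)}\mu(u+s\eta)\ge1$ by Lemma \ref{eigen} iii), and $a(u_s)<1$ for small
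$|s|$ by continuity.

In both cases $\D\psi=h_2e^u\psi$ and $m\,t'(0)=-\int_{\Sp}h_2e^u|\psi|^2\eta\dv$. Since
$s\mapsto J(u_s)$ has a minimum at $s=0$, we get $J'(u)\eta+2m\,t'(0)=0$, that is,
\[
\int_{\Sp}\big(\nabla u\cdot\nabla\eta+\eta-h_1e^{2u}\eta-h_2e^u|\psi|^2\eta\big)\dv=0 .
\]
This identity also holds for odd $\eta$, because $u$, $h_1$, $h_2$ and $|\psi|$ are even. Hence
$(u,\psi)$ is a weak solution of \eqref{SL}. By Lemma \ref{competitors}, it lies in $\mathcal A$
and has energy $c_0$, while every element of $\mathcal A$, and in particular every weak solution
in $X$, has energy at least $c_0$.

For smoothness, note that $\psi\in L^4$ and $e^u\in L^p$ for all $p<\infty$, so
$\Delta u\in L^{3/2}$ and $u\in W^{2,3/2}\subset C^{0,2/3}$. Then $\D\psi\in L^4$, so
$\psi\in W^{1,4}\subset C^{0,1/2}$, and Schauder estimates give $u,\psi\in C^\infty$.

ii) Since $h_1$ is even and positive somewhere, $\mathcal A_0\ne\emptyset$. Its minimizer $u^*$
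exists by Lemma \ref{minimum}. By Lemma \ref{eigen} ii), the hypothesis
$\lambda_1(h_2,h_1)<1$ means that $\mu(u^*)>1$. So \eqref{lower} gives
$c_0<J(u^*)=\min_{\mathcal A_0}J$. Every solution $(u,0)\in X$ has $u\in\mathcal A_0$. Its energy
therefore exceeds $c_0$, and it is not a least-energy solution. \qed

\appendix
\section{Non-even solutions of lower energy}

The following example shows that least energy in Theorem \ref{main} has to be understood
within $X$.

\begin{proposition}
There are positive smooth even functions $h_1,h_2$ for which \eqref{SL} has a solution $(u,0)$,
with $u$ not even, such that $E(u,0)<c_0$.
\end{proposition}

\begin{proof}
Let $z$ be a stereographic coordinate, so that $g_0=4(1+|z|^2)^{-2}|\mathrm dz|^2$. For small
$\varepsilon>0$ choose a smooth even function $\chi:\Sp\to[0,1]$ that depends only on $|z|$,
equals $1$ on $\{\varepsilon\le|z|\le2\varepsilon\}$, and is supported in the union of
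$\{\varepsilon/2\le|z|\le3\varepsilon\}$ and its antipodal image. Put
$h_1=h_2^2=\varepsilon+\chi$. Below, $C$ is independent of $\varepsilon$.

We have $\|h_1\|_{L^2}\le C\varepsilon$. For $u\in\mathcal B$, Lemma \ref{eigen} i) and
\eqref{MTeven}, applied to $2u$, give
\[
1\le\max\{a(u),\mu(u)^2\}\le C\int_{\Sp}h_1e^{2u}\dv
\le C\varepsilon\|e^{2u}\|_{L^2}\le C\varepsilon\,e^{J(u)/4\pi}.
\]
Hence $c_0\to\infty$ as $\varepsilon\to0$.

Now let $\mathcal R$ be the set of $u\in H^1(\Sp)$ that depend only on $|z|$ and satisfy
$a(u)=1$. The function
\[
U=\log\frac{\varepsilon(1+|z|^2)}{\varepsilon^2+|z|^2}
\]
is the logarithmic conformal factor of a dilation, so $\int_{\Sp}(|\nabla U|^2+2U)\dv=0$
\cite{Onofri}. The annulus $\{\varepsilon\le|z|\le2\varepsilon\}$ has area
$4\pi(\frac12-\frac15)$ in the metric $e^{2U}g_0$, so $a(U)\ge\frac3{10}$. Testing with
$U-\frac12\log a(U)$ shows that $\inf_{\mathcal R}J<M:=4\pi\log4$.

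Suppose that $u\in\mathcal R$ and $J(u)\le M$. Then $\int_{\Sp}e^{2u}\dv\le C$ by \eqref{MT}, so
for small $\varepsilon$,
\[
\int_{\Sp}\chi e^{2u}\dv\ge4\pi-C\varepsilon>\int_{\Sp}\chi\dv .
\]
Thus $u>0$ somewhere on $\operatorname{supp}\chi$. This set avoids the poles, so the
one-dimensional Sobolev inequality and Poincar\'e's inequality give
$|u-\bar u|\le C_\varepsilon\|\nabla u\|_{L^2}$ on it, where $\bar u$ is the mean of $u$.
Hence $\bar u\ge-C_\varepsilon\|\nabla u\|_{L^2}$. Together with
$\|\nabla u\|_{L^2}^2+8\pi\bar u\le M$, this bounds $u$ in $H^1$.

Therefore $J$ has a minimizer $u$ on $\mathcal R$. As in the case $m=0$ of Section 4,
$J'(u)\eta=0$ for all smooth $\eta$ depending only on $|z|$, and hence for all smooth $\eta$ by
averaging over rotations about the axis. So $u$ solves \eqref{Liouville}, and
$E(u,0)\le M<c_0$ for small $\varepsilon$. By Lemma \ref{competitors}, $u$ is not even.
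\end{proof}

\end{document}
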